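\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Spectral measures by interpolation]{Spectral measures of every Hausdorff dimension by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Dai and Sun on spectra of Riesz product measures supported on homogeneous Cantor sets, which yields spectral measures of every Hausdorff dimension in $[0,1]$. We interpolate a continuous function by exponentials and bound the error by a variance. Completeness then comes down to the inequality $\pi^2<12$, and no infinite product has to be estimated.
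\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\cB:=\{b_n\}_{n=1}^\infty$ and $\cD:=\{d_n\}_{n=1}^\infty$ be sequences of integers with
\begin{equation}\label{bd.eq}
1<d_n<b_n,\quad n\ge 1.
\end{equation}
Put $\rho_1:=1$, $\rho_{n+1}:=b_n\rho_n$, $\Sigma_d:=\{0,1,\ldots,d-1\}$ and $e_\lambda(x):=e^{-2\pi i\lambda x}$. Take independent random variables $\epsilon_k$, $k\ge1$, with $\epsilon_k$ uniformly distributed on $\Sigma_{d_k}$, and set
\begin{equation}\label{X.def}
X:=\sum_{k=1}^\infty \frac{\epsilon_k}{d_k\rho_k}.
\end{equation}
The series converges uniformly, because
\begin{equation}\label{tail.eq}
0\le \sum_{k>n}\frac{\epsilon_k}{d_k\rho_k}\le \sum_{k>n}\Big(\frac1{\rho_k}-\frac1{\rho_{k+1}}\Big)=\frac1{\rho_{n+1}}.
\end{equation}
The sums in \eqref{X.def} form the {\em homogeneous Cantor set} $C(\cB,\cD)$, and the law of $X$ is the {\em Riesz product measure} $\mu_{\cB,\cD}$ of \cite{DS}. Indeed, by independence its Fourier transform is
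$$
\E\, e_\xi(X)=\prod_{k=1}^\infty H_{d_k}\Big(\frac{\xi}{d_k\rho_k}\Big),\quad {\rm where}\ \ H_d(\xi):=\frac1d\sum_{j=0}^{d-1}e^{-2\pi ij\xi}.
$$

A set $\Lambda\subset\R$ is a {\em spectrum} of a probability measure $\mu$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$, and $\mu$ is {\em spectral} if it has a spectrum. Singular spectral measures without atoms go back to Jorgensen and Pedersen \cite{JP}, and Strichartz \cite{S} extended their construction beyond the self-similar setting. Our aim is a simple proof of the following result of Dai and Sun \cite[Theorem 1.1]{DS}. The spectrality of these measures was also established by An and He \cite{AH} and by Gabardo and Lai \cite{GL}.

\begin{theo}\label{main.thm}
Suppose that $\cB$ and $\cD$ satisfy \eqref{bd.eq} and
\begin{equation}\label{div.eq}
2\le b_n/d_n\in\Z,\quad n\ge1.
\end{equation}
Then $\mu_{\cB,\cD}$ has the spectrum
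$$
\Lambda_{\cB,\cD}:=\bigcup_{n=1}^\infty\Lambda_n,\quad {where}\ \ \Lambda_n:=\Big\{\sum_{k=1}^n l_k\rho_k:\ l_k\in\Sigma_{d_k}\Big\}.
$$
\end{theo}

Orthogonality is easy, and the issue is completeness. We know of two earlier routes to it. The first, taken in \cite{DHeL, GL, DS}, uses the criterion $\sum_{\lambda\in\Lambda}|\hat\mu(\xi+\lambda)|^2\equiv1$ of \cite{JP}. One proves this identity for small $\xi$ by a limiting argument and extends it by analyticity. The second, due to Dutkay, Haussermann and Lai \cite{DHL} and Lai and Wang \cite{LW}, proves frame inequalities for step functions on the Cantor set, after checking that its pieces do not overlap; see also \cite[Section 2]{AFL}. Both routes then require a uniform positive lower bound for the tails of the infinite product $\hat\mu$, which is a separate estimate; see \cite[Section 3]{GL} and \cite[Section 3]{LW}.

The proof in Section \ref{main.sec} needs neither the criterion, nor step functions, nor that lower bound. We interpolate a continuous function $f$ at the centers of the pieces of level $n$, using frequencies in $\Lambda_n$. The inequality $|e^{it}-1|\le|t|$ and the variance of a uniform digit show that the error is at most $(\pi/\sqrt{12})\|f\|+o(1)$. A closed subspace that approximates every vector with a fixed relative error less than one is the whole space.

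The closest earlier arguments are those of \cite{DHL, LW}, with which we share the splitting of the measure into a finite part and a tail, and the use of Parseval's identity on the finite part. The final step is F.~Riesz's lemma, in the spirit of the perturbation method of Paley and Wiener \cite{PW}. What we add is the interpolation at the centers and the variance bound, which together replace the analysis of $\hat\mu$.

Write $\dim_H(\mu):=\inf\{\dim_H(E):\mu(E)=1\}$. The next statement is \cite[Proposition 1.2]{DS} without the assumption $d_n\to\infty$ made there. A direct proof is in the appendix.

\begin{prop}\label{dim.prop}
Suppose that $\cB$ and $\cD$ satisfy \eqref{bd.eq} and
\begin{equation}\label{alpha.eq}
\lim_{n\to\infty}\frac{\ln d_n}{\ln b_n}=\alpha.
\end{equation}
Then $\mu_{\cB,\cD}$ has no atoms and $\dim_H(\mu_{\cB,\cD})=\alpha$.
\end{prop}

Under \eqref{div.eq} the measure $\mu_{\cB,\cD}$ is singular, since by \eqref{tail.eq} the set $C(\cB,\cD)$ has Lebesgue measure at most $d_1\cdots d_n/\rho_{n+1}\le 2^{-n}$ for every $n$. Thus we recover \cite[Corollary 1.3]{DS}.

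\begin{coro}\label{main.cor}
If $\cB$ and $\cD$ satisfy \eqref{bd.eq}, \eqref{div.eq} and \eqref{alpha.eq}, then $\mu_{\cB,\cD}$ is a non-atomic singular spectral measure of Hausdorff dimension $\alpha$.
\end{coro}

Every $\alpha\in[0,1]$ occurs: take $d_n=2^n$, with $b_n=2^{\lceil n/\alpha\rceil+1}$ if $\alpha>0$ and $b_n=2^{n^2+1}$ if $\alpha=0$.

\section{\bf Spectra of Riesz product measures}\label{main.sec}

In this section, we prove Theorem \ref{main.thm}. We write $\mu:=\mu_{\cB,\cD}$, and $\|Y\|:=(\E|Y|^2)^{1/2}$ for a random variable $Y$, so that $\|f\|_{L^2(\mu)}=\|f(X)\|$.

\begin{proof}[Proof of Theorem \ref{main.thm}]
Split $X=X_n+T_n$, where
$$
T_n:=\sum_{k>n}\frac{\epsilon_k-\E\epsilon_k}{d_k\rho_k}.
$$
Then $X_n$ is a constant plus $\sum_{k\le n}\epsilon_k/(d_k\rho_k)$. It is independent of $T_n$, and $X_n\to X$ by \eqref{tail.eq}. Let $\mu_n$ be the law of $X_n$.

\smallskip
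{\em Orthogonality.} Suppose that the digits of $\lambda,\lambda'\in\Lambda_n$ first differ at the index $k$. Since $d_k$ divides $b_k$, we have $\lambda-\lambda'\in(l_k-l_k'+d_k\Z)\rho_k$, and so
$$
\E\, e_{\lambda-\lambda'}\Big(\frac{\epsilon_k}{d_k\rho_k}\Big)=H_{d_k}\Big(\frac{l_k-l_k'}{d_k}\Big)=0.
$$
By independence, this number is a factor of both $\E\,e_{\lambda-\lambda'}(X)$ and $\E\,e_{\lambda-\lambda'}(X_n)$. Hence the $d_1\cdots d_n$ functions $e_\lambda$, $\lambda\in\Lambda_n$, are orthonormal in $L^2(\mu)$ and in $L^2(\mu_n)$. They form a basis of $L^2(\mu_n)$, as $X_n$ takes at most $d_1\cdots d_n$ values. The sets $\Lambda_n$ increase, so $\{e_\lambda\}_{\lambda\in\Lambda_{\cB,\cD}}$ is orthonormal in $L^2(\mu)$. Let $W$ be its closed span.

\smallskip
{\em Completeness.} For $\lambda\in\Lambda_n$, the inequality $2d_k\le b_k$ gives
$$
0\le\lambda\le\sum_{k\le n}(d_k-1)\rho_k\le\frac12\sum_{k\le n}(\rho_{k+1}-\rho_k)<\frac{\rho_{n+1}}2.
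$$
Since $\epsilon_k$ has variance $(d_k^2-1)/12$,
$$
\|T_n\|^2=\sum_{k>n}\frac{d_k^2-1}{12d_k^2\rho_k^2}\le\frac1{12}\sum_{k>n}\Big(\frac1{\rho_k^2}-\frac1{\rho_{k+1}^2}\Big)=\frac1{12\rho_{n+1}^2}.
$$
Therefore
\begin{equation}\label{key.eq}
\|e_\lambda(T_n)-1\|\le 2\pi\lambda\|T_n\|\le\theta:=\frac{\pi}{\sqrt{12}}<1,\quad \lambda\in\Lambda_n.
\end{equation}

Let $f$ be bounded and continuous on $\R$. Expanding $f$ in the basis of $L^2(\mu_n)$, we get $p=\sum_{\lambda\in\Lambda_n}c_\lambda e_\lambda\in W$ with $p(X_n)=f(X_n)$ and $\sum|c_\lambda|^2=\|f(X_n)\|^2$. Then
$$
p(X)-f(X_n)=\sum_{\lambda\in\Lambda_n}c_\lambda\big(e_\lambda(T_n)-1\big)e_\lambda(X_n).
$$
The terms on the right are orthogonal, because the $e_\lambda(X_n)$ are orthonormal and independent of $T_n$. So $\|p(X)-f(X_n)\|\le\theta\|f(X_n)\|$ by \eqref{key.eq}, and
$$
\dist(f,W)\le\|f(X)-p(X)\|\le\|f(X)-f(X_n)\|+\theta\|f(X_n)\|.
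$$
Letting $n\to\infty$, we obtain by bounded convergence
\begin{equation}\label{dist.eq}
\dist(f,W)\le\theta\|f\|_{L^2(\mu)}.
\end{equation}
Bounded continuous functions are dense, so \eqref{dist.eq} holds for all $f\in L^2(\mu)$. If $f\perp W$, its left side equals $\|f\|_{L^2(\mu)}$, and hence $f=0$.
\end{proof}

We remark that the factor $2$ in \eqref{div.eq} enters only through the bound on $\lambda$. If $b_n=d_n$ for all $n$, the same computation gives $2\theta>1$ in place of $\theta$. In that case $\mu$ is Lebesgue measure on $[0,1]$ and $\Lambda_{\cB,\cD}=\{0,1,2,\ldots\}$, which is not a spectrum.

\section{\bf Orthogonal sets labeled by trees}

Dai and Sun deduce Theorem \ref{main.thm} from a sufficient condition for a set labeled by a tree to be a spectrum \cite[Theorem 2.2]{DS}; such labelings come from \cite{DHS, DHeL}. In this section, we show that interpolation gives their condition as well. Nothing here is needed for the results of the introduction. We do not treat their classification of maximal orthogonal sets or their extension to general filters \cite[Theorems 2.1 and 3.1]{DS}.

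Let $\tau$ assign an integer to each word $\delta_1\cdots\delta_k\in\Sigma_{d_1}\times\cdots\times\Sigma_{d_k}$, $k\ge1$, in such a way that
\begin{equation}\label{tau.eq}
\tau(\delta_1\cdots\delta_k)\in(\delta_k+d_k\Z)\cap[-b_k/2,b_k/2].
\end{equation}
The maximal tree mappings of \cite{DS} have this property. Let $\Omega_n$ consist of the sequences $\delta\in\prod_{k\ge1}\Sigma_{d_k}$ with $\delta_k=0$ for $k>n$. Put $\Omega:=\bigcup_{n\ge1}\Omega_n$ and $\tau_k(\delta):=\tau(\delta_1\cdots\delta_k)$, and set
$$
M_n:=\max_{\delta\in\Omega_n}\sum_{k>n}\Big(\frac{\tau_k(\delta)}{b_k}\Big)^2.
$$

\begin{theo}\label{tree.thm}
Assume \eqref{bd.eq}, \eqref{div.eq} and \eqref{tau.eq}. Suppose that for each $\delta\in\Omega$ only finitely many $\tau_k(\delta)$ are nonzero, and that $\liminf_{n\to\infty}M_n<\infty$. Then the numbers
$$
\lambda(\delta):=\sum_{k=1}^\infty\tau_k(\delta)\rho_k,\quad\delta\in\Omega,
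$$
form a spectrum of $\mu_{\cB,\cD}$.
\end{theo}

In \cite{DS} it is assumed that $\sup_nM_n<\infty$. The frequencies may now be too large for \eqref{key.eq}, so we multiply each coefficient of the interpolant by the best constant. This leads to the tail condition of \cite{DHL, LW}, which we check by a condensed form of the estimate in \cite[Section 3]{DS}.

\begin{proof}
Keep $X_n$, $T_n$ and $\mu_n$ from Section \ref{main.sec}. Now put $\Lambda_n:=\lambda(\Omega_n)$, and let $W$ be the closed span of the $e_{\lambda(\delta)}$, $\delta\in\Omega$. If $\delta,\delta'\in\Omega_n$ first differ at the index $k$, then $\lambda(\delta)-\lambda(\delta')\in(\delta_k-\delta_k'+d_k\Z)\rho_k$. So, as before, $\{e_\lambda\}_{\lambda\in\Lambda_n}$ is orthonormal in $L^2(\mu)$ and is an orthonormal basis of $L^2(\mu_n)$.

For $f$ bounded and continuous, write $f(X_n)=\sum_{\lambda\in\Lambda_n}c_\lambda e_\lambda(X_n)$. Set $a_\lambda:=\E\,e_\lambda(T_n)$ and $p:=\sum_{\lambda\in\Lambda_n}c_\lambda\overline{a_\lambda}e_\lambda\in W$. The orthogonality used in Section \ref{main.sec} gives
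\begin{equation}\label{weighted.eq}
\|p(X)-f(X_n)\|^2=\sum_{\lambda\in\Lambda_n}|c_\lambda|^2\,\|\overline{a_\lambda}e_\lambda(T_n)-1\|^2=\sum_{\lambda\in\Lambda_n}|c_\lambda|^2(1-|a_\lambda|^2).
\end{equation}

To estimate $a_\lambda$, fix $\lambda=\lambda(\delta)$ with $\delta\in\Omega_n$. Write $\tau_k:=\tau_k(\delta)$ and $\eta_k:=\rho_k^{-1}\sum_{j<k}\tau_j\rho_j$. Then $\eta_1=0$ and $\eta_{k+1}=(\eta_k+\tau_k)/b_k$. Since $b_k\ge4$ and $|\tau_k|\le b_k/2$, we have $|\eta_k|\le2/3$ by induction, and
$$
\eta_{k+1}^2\le \eta_k^2/8+2(\tau_k/b_k)^2.
$$
The sum $S:=\sum_{k>n}\eta_k^2$ is finite because $\tau_k=0$ for large $k$. Summing the last inequality over $k>n$ yields $S\le4/9+S/8+2M_n$, whence $S\le1+3M_n$.

For $k>n$ we have $\tau_k\in d_k\Z$, so $\lambda/(d_k\rho_k)-\eta_k/d_k$ is an integer. Also, for $0<|\eta|\le2/3$ and $d\ge2$,
$$
\Big|H_d\Big(\frac\eta d\Big)\Big|=\frac{|\sin\pi\eta|}{d\,|\sin(\pi\eta/d)|}\ge\frac{\sin\pi\eta}{\pi\eta}\ge1-\frac{\pi^2\eta^2}6\ge e^{-4\eta^2}.
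$$
The last inequality holds at $\eta^2=0$ and at $\eta^2=4/9$, and in between by convexity in $\eta^2$. Consequently
$$
|a_\lambda|=\prod_{k>n}\Big|H_{d_k}\Big(\frac{\eta_k}{d_k}\Big)\Big|\ge e^{-4S}\ge e^{-4-12M_n}.
$$
Let $n\to\infty$ along a subsequence on which $M_n\le M<\infty$. Then \eqref{weighted.eq} gives \eqref{dist.eq} with $\theta$ replaced by $(1-e^{-8-24M})^{1/2}<1$, and $W=L^2(\mu)$ follows as before.
\end{proof}

\appendix

\section{\bf Homogeneous Cantor sets}

In this appendix, we prove Proposition \ref{dim.prop} by the standard covering and mass distribution arguments \cite{Fal}. General dimension formulas for homogeneous Cantor sets are in \cite{FWW}.

Put $\mu:=\mu_{\cB,\cD}$, $N_0:=1$, $N_n:=d_1\cdots d_n$ and $h_n:=1/(d_n\rho_n)$. By \eqref{alpha.eq} and the Stolz--Ces\`aro theorem,
\begin{equation}\label{stolz.eq}
\lim_{n\to\infty}\frac{\ln N_n}{\ln\rho_{n+1}}=\alpha.
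\end{equation}
By \eqref{tail.eq}, $C(\cB,\cD)$ is covered by $N_n$ intervals of length $1/\rho_{n+1}$. As $N_n\rho_{n+1}^{-s}\to0$ for every $s>\alpha$, we get $\dim_H(\mu)\le\alpha$.

For $j\ge2$ we have $(d_j-1)h_j\le h_{j-1}-h_j$. So two digit strings that first differ at an index $k\le n$ give values of $S_n:=\sum_{j\le n}\epsilon_jh_j$ at distance at least
$$
h_k-\sum_{k<j\le n}(d_j-1)h_j\ge h_n.
$$
In particular, each value of $S_n$ has probability $1/N_n$. Let $I$ be an interval of length $r\in(0,1)$, and choose $n\ge1$ with $1/\rho_{n+1}\le r<1/\rho_n$. By \eqref{tail.eq}, the event $X\in I$ confines $S_n$ to an interval of length $2r$. Hence
\begin{equation}\label{mass.eq}
\mu(I)\le\frac{1+2r/h_n}{N_n}=\frac1{N_n}+\frac{2r\rho_n}{N_{n-1}}.
\end{equation}
The right side tends to zero with $r$, so $\mu$ has no atoms. This finishes the proof if $\alpha=0$.

Otherwise let $0<s<\alpha$. By \eqref{stolz.eq} there is $c>0$ with $N_n\ge c\rho_{n+1}^s$ for all $n\ge0$. Since $s<1$ and $r\rho_n<1$, we have $r\rho_n\le(r\rho_n)^s$, and \eqref{mass.eq} gives $\mu(I)\le3r^s/c$. Summing over a cover, we see that every set of full $\mu$-measure has $s$-dimensional Hausdorff measure at least $c/3$. Letting $s$ increase to $\alpha$ proves $\dim_H(\mu)\ge\alpha$. \qed

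\end{document}
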